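\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\BS}{BS}

\begin{document}

\title[Complete rewriting systems for Higman's groups]{Finite complete
rewriting systems for bipartite amalgams with applications to Higman's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Higman's group, the classical infinite finitely presented group
without non-trivial finite quotients, has a finite complete rewriting system.
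The system has $24$ rules and uses only the standard generators. More
generally, every generalised Higman group, formed from a cycle of at least four
non-unimodular Baumslag--Solitar groups, has a finite complete rewriting
system. For even cycles this follows from a theorem on gluing complete systems
along a bipartite graph. For odd cycles we also need a way to compute coset
representatives for the stable letter subgroup of a Baumslag--Solitar group by
finitely many rules. As an application, every group with a finite complete
rewriting system embeds in another such group that has no non-trivial finite
quotient.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

A finite complete rewriting system is a finite presentation whose relations
have been directed so that applying them, in any order, always leads to a
normal form that depends only on the element represented. Such a system solves
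the word problem, and its normal forms are the words that avoid a finite list
of subwords. Groups known to have one include surface groups \cite{LC},
constructible soluble groups \cite{GS}, right-angled Artin groups \cite{HM95}
and finitely generated free-by-cyclic groups \cite{GL}. Hermiller and Meier
\cite{HM01} treated the iterated Baumslag--Solitar groups
\[
\langle x_1,\dots,x_k \mid x_{i+1}x_ix_{i+1}^{-1}=x_i^2\ \ (1\leq i<k)\rangle .
\]

Closing this chain into a cycle of length four gives \emph{Higman's group}
\[
H=\langle a,b,c,d\mid bab^{-1}=a^2,\ cbc^{-1}=b^2,\ dcd^{-1}=c^2,\
ada^{-1}=d^2\rangle ,
\]
which is infinite and has no non-trivial finite quotient \cite{Hig}. It is a
standard test case in algorithmic group theory. Diekert, Laun and Ushakov
\cite{DLU} solved its word problem in polynomial time using compressed
integers, and it is discussed in Bodart's study of groups with and without
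regular normal forms \cite{Bod}. To our knowledge it has remained open whether
$H$ has a finite complete rewriting system.

The usual closure results do not settle this. The group $H$ has no proper
subgroup of finite index and, being perfect, is not an HNN-extension. It is an
amalgam of two iterated Baumslag--Solitar groups over a free group, but for an
amalgam the combination theorem of Gray and Linton \cite{GL}, when its
hypotheses hold, gives a system only for the free product with $\Z$. We answer
the question with an explicit system. Capital letters denote inverses.

\begin{theorem}\label{thm:higman}
The eight free cancellation rules and the sixteen rules
\[
\begin{array}{llll}
ba\to aab,\quad & bA\to AAb,\quad & Baa\to aB,\quad & BA\to ABa,\\
dc\to ccd, & dC\to CCd, & Dcc\to cD, & DC\to CDc,\\
bC\to Cbb, & BC\to CBB, & bbc\to cb, & Bc\to bcB,\\
dA\to Add, & DA\to ADD, & dda\to ad, & Da\to daD
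\end{array}
\]
form a finite complete rewriting system for Higman's group.
\end{theorem}

Higman's group belongs to a larger family, whose geometry and rigidity are
studied in \cite{Mar,HH}. For $k\geq4$ and a tuple
$\sigma=((m_i,n_i))_{i\in\Z/k\Z}$ of pairs of non-zero integers, put
\[
H_\sigma=\langle x_i\ (i\in\Z/k\Z)\mid
x_{i+1}x_i^{m_i}x_{i+1}^{-1}=x_i^{n_i}\ \ (i\in\Z/k\Z)\rangle .
\]
This is a \emph{generalised Higman group} if $|m_i|\neq|n_i|$ for all $i$.

\begin{theorem}\label{thm:general}
If $k$ is even, or if $|m_i|\neq|n_i|$ for at least one $i$, then $H_\sigma$
has a finite complete rewriting system. In particular, every generalised Higman
group has one. When $k$ is even, the alphabet may be taken to be
$\{x_i^{\pm1}\}$.
\end{theorem}

Both theorems rest on a combination result, Theorem~\ref{thm:bipartite}. It
glues complete systems attached to the edges of a bipartite graph, provided
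that letters from one class of vertices move to the left and letters from the
other class move to the right. No free factor is introduced.

Directing commutation relations according to an orientation of a graph is a
classical device for trace monoids \cite{MO,Ott}, and Hermiller and Shapiro
\cite{HS} use a two-colouring for certain graph manifold groups. In our setting
the letters multiply as they pass one another: $b$ doubles $a$, which doubles
$d$, which doubles $c$, which doubles $b$. The point is that rewriting
terminates in spite of this circle. To handle an odd cycle we show that two
consecutive Baumslag--Solitar groups can be treated as a single edge. For this
we use the notion of a system compatible with a subgroup, and a variant of the
resulting construction for HNN-extensions, both from \cite[Section~2]{GL}.

The irreducible words of a finite complete system form a rational
cross-section, that is, a regular language with one word for each element. A
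group with such a system is also autostackable \cite[Corollary~5.4]{BHH}. This
gives:

\begin{corollary}
Every generalised Higman group is autostackable and has a rational
cross-section that is closed under taking subwords.
\end{corollary}

The combination theorem is not limited to cyclic vertex groups. For example, it
applies to cycles of groups acting on one another, a variation on Higman's
construction in the spirit of \cite{Mon}.

\begin{theorem}\label{thm:actions}
Let $k\geq4$ be even. For $i\in\Z/k\Z$, let $G_i$ be a group with a finite
complete rewriting system and let
$\phi_i\colon G_{i+1}\to\operatorname{Aut}(G_i)$ be a homomorphism. Then
\[
\langle G_i\ (i\in\Z/k\Z)\mid gxg^{-1}=\phi_i(g)(x)\ \
(x\in G_i,\ g\in G_{i+1})\rangle
\]
has a finite complete rewriting system.
\end{theorem}

Finally, the shape of the rules in Theorem~\ref{thm:higman} allows $H$ to be
attached to other groups in order to destroy their finite quotients.

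\begin{theorem}\label{thm:embed}
Every group with a finite complete rewriting system embeds in a group that has
a finite complete rewriting system and no non-trivial finite quotient.
\end{theorem}

\section{Gluing finite complete rewriting systems}

\subsection{Rewriting systems}

See \cite{BO} for background. A \emph{rewriting system} $(X,\cR)$ consists of
an alphabet $X$ and a set $\cR$ of rules $l\to r$, where $l,r\in X^*$ and $l$
is non-empty. All our systems are finite. A \emph{step} replaces a subword $l$
by $r$, and a word admitting no step is \emph{irreducible}. The system is
\emph{terminating} if there is no infinite sequence of steps. It is
\emph{complete} if, in addition, every word rewrites to exactly one irreducible
word. By Newman's lemma, a terminating system is complete provided that the
results of any two overlapping steps rewrite to a common word.

A system is \emph{for} a group $G$ if it presents $G$ as a monoid. Suppose that
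$X$ generates $G$ as a monoid, that the rules hold in $G$, that the system
terminates, and that distinct irreducible words represent distinct elements.
Then it is a complete system for $G$.

In a terminating system, the \emph{height} $h(w)$ is the greatest length of a
sequence of steps starting at $w$. It is finite by K\"onig's lemma. A step
strictly lowers the height, and a subword of $w$ has height at most $h(w)$.

For a generator $x$, the \emph{cyclic system} on $x$ has alphabet
$\{x,x^{-1}\}$ and rules $xx^{-1}\to1$ and $x^{-1}x\to1$, where $1$ is the
empty word. For $j\in\Z$, we write $x^j$ for the freely reduced word of
exponent sum $j$.

\subsection{Left and right subsystems}

Let $(Y,\cQ)$ and $(X,\cR)$ be complete systems with $Y\subseteq X$ and
$\cQ\subseteq\cR$. We call $(Y,\cQ)$ a \emph{left subsystem} if no rule of
$\cR\setminus\cQ$ has a left-hand side beginning with a letter of $Y$. We call
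it a \emph{right subsystem} if no such left-hand side ends with a letter of
$Y$.

The termination argument in the next lemma is the one used for graphs of groups
in \cite[Section~2]{GL}, with a change of alphabet playing the part of a stable
letter.

\begin{lemma}\label{lem:glue}
Let $(X_i,\cR_i)$, for $1\leq i\leq r$, be complete systems with
$X_i\cap X_j=Y$ whenever $i\neq j$. If $(Y,\cQ)$ is a left subsystem of all of
them, or a right subsystem of all of them, then
$(\bigcup_iX_i,\bigcup_i\cR_i)$ is complete.
\end{lemma}

\begin{proof}
By reversing words, it suffices to treat left subsystems. Every word factors
uniquely into \emph{blocks} $w_0w_1\cdots w_s$ as follows. The block $w_0$ lies
in $Y^*$ and may be empty. For $j\geq1$ there is an index $i_j$ such that $w_j$
lies in $X_{i_j}^*$ and begins with a letter outside $Y$, and consecutive
indices are different.

Every occurrence of a left-hand side lies inside one block. Indeed, a left-hand
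side from $\cQ$ cannot contain the first letter of any $w_j$ with $j\geq1$. A
left-hand side from $\cR_i\setminus\cQ$ begins with a letter of
$X_i\setminus Y$, so it begins in a block with index $i$. It cannot contain the
first letter of the next block, as that letter is not in $X_i$. Thus every step
is a $\cQ$-step in $w_0$ or an $\cR_{i_j}$-step in some $w_j$.

Associate to the word the tuple $(s,h(w_s),\dots,h(w_0))$, where each height is
taken in the system belonging to that block. The lexicographic order on these
tuples is well founded, since the first entry determines the length. A step in
$w_0$ lowers the last entry and changes no other. Suppose that a step takes
$w_j$, with $j\geq1$, to $yw_j'$, where $y$ is the longest prefix in $Y^*$. If
$w_j'$ is empty then $s$ decreases. Otherwise $w_{j-1}$ and $w_j$ are replaced
by the blocks $w_{j-1}y$ and $w_j'$, the other blocks are unchanged, and
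$h(w_j')\leq h(yw_j')<h(w_j)$. In every case the tuple decreases, so the union
terminates.

Two overlapping steps take place in the same block, and hence in a single
complete system. Their results therefore rewrite to a common word.
\end{proof}

Taking $Y=\emptyset$ recovers the usual system for a free product.

\subsection{Bipartite amalgams}

Let $\Gamma$ be a finite bipartite graph without multiple edges. We call the
vertices of its two classes \emph{left} and \emph{right} vertices. A
\emph{polarised family} over $\Gamma$ consists of complete systems
$(X_v,\cR_v)$ and $(X_e,\cR_e)$, one for each vertex $v$ and each edge $e$,
such that:
\begin{enumerate}
\item The vertex alphabets are pairwise disjoint.
\item If $e$ joins the left vertex $u$ to the right vertex $v$, then
$(X_u,\cR_u)$ is a left subsystem and $(X_v,\cR_v)$ is a right subsystem of
$(X_e,\cR_e)$.
\item For such an edge, the letters of $X_e\setminus(X_u\cup X_v)$ belong to no
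other alphabet of the family.
\end{enumerate}
If all these systems are for groups, then their union presents the group
obtained from the free product of the vertex and edge groups by identifying
each vertex group with its copies in the incident edge groups. There are no
stable letters, even when $\Gamma$ has cycles.

\begin{theorem}\label{thm:bipartite}
The union of a polarised family is a finite complete rewriting system.
\end{theorem}

\begin{proof}
Let $(Y,\cQ)$ be the union of the systems at the left vertices. It is complete
by the free product case of Lemma~\ref{lem:glue}, so we may assume that there
is a right vertex.

Fix a right vertex $v$. Distinct edges at $v$ have distinct left ends, so their
alphabets meet exactly in $X_v$. By Lemma~\ref{lem:glue} for right subsystems,
the union of the system at $v$ with the systems of all edges at $v$ is
complete. Add to it the systems of the left vertices that are not adjacent to
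$v$. By the free product case, the resulting system $(Z_v,\cS_v)$ is complete.

A rule of $\cS_v\setminus\cQ$ lies either in $\cR_v$, or in
$\cR_e\setminus\cR_u$ for an edge $e$ from some $u$ to $v$. In the second case
its left-hand side begins with a letter of $X_e\setminus X_u$. So in neither
case does it begin with a letter of $Y$, and $(Y,\cQ)$ is a left subsystem of
$(Z_v,\cS_v)$. Moreover, $Z_v\cap Z_{v'}=Y$ for distinct right vertices $v$ and
$v'$. By Lemma~\ref{lem:glue} for left subsystems, the union of the
$(Z_v,\cS_v)$ is complete. This is the union of the whole family.
\end{proof}

\section{Rewriting systems for Baumslag--Solitar groups}

Throughout this section $m$ and $n$ are non-zero integers and
\[
\BS(m,n)=\langle a,b\mid ba^mb^{-1}=a^n\rangle .
\]
We call $b$ and $b^{-1}$ the \emph{stable letters}.

We shall use the normal form theorem for HNN-extensions
\cite[Theorem~IV.2.1]{LS} in the following form. Let $t$ be the stable letter
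of an HNN-extension of $G$ with $tPt^{-1}=P'$, and choose representatives,
including $1$, for the cosets $Pg$ and for the cosets $P'g$. Then every element
has a unique expression $g_0t^{\epsilon_1}g_1\cdots t^{\epsilon_s}g_s$ such
that $g_0\in G$, each $g_i$ with $i\geq1$ is a representative for $P$ if
$\epsilon_i=1$ and for $P'$ if $\epsilon_i=-1$, and
$t^{\epsilon}1t^{-\epsilon}$ does not occur.

\subsection{The two standard systems}

For $\epsilon=\pm1$, write the defining relation as
$b^\epsilon a^{\mu_\epsilon}=a^{\lambda_\epsilon}b^\epsilon$, where
$\mu_1=|m|$ and $\mu_{-1}=|n|$. Let $\cS(m,n)$ consist of the cyclic systems on
$a$ and $b$ and the rules
\[
b^\epsilon a^{\mu_\epsilon}\to a^{\lambda_\epsilon}b^\epsilon,\qquad
b^\epsilon a^{-1}\to a^{-\lambda_\epsilon}b^\epsilon a^{\mu_\epsilon-1}
\qquad(\epsilon=\pm1).
\]
This system is well known. We include the short proof of its completeness.

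\begin{lemma}\label{lem:BS}
The system $\cS(m,n)$ is complete for $\BS(m,n)$. The cyclic system on $a$ is a
left subsystem of it, and the cyclic system on $b$ is a right subsystem. There
is also a complete system for $\BS(m,n)$, on the same alphabet, in which these
two roles are exchanged.
\end{lemma}

\begin{proof}
Give $a$ weight $1$ and $a^{-1}$ weight $|m|+|n|$. Write a word as
$u_0\beta_1u_1\cdots\beta_su_s$, where the $\beta_i$ are its stable letters.
Every step lowers the tuple
$(s,\operatorname{wt}(u_s),\dots,\operatorname{wt}(u_0))$ lexicographically.
The irreducible words are the normal forms of the HNN-extension, so the system
is complete. Apart from the cancellation rules, every left-hand side begins
with $b^{\pm1}$ and ends with $a^{\pm1}$, which gives the second assertion. For
the last one, reverse both sides of every rule of $\cS(n,m)$. The relation
$ba^n=a^mb$ becomes $a^nb=ba^m$, so the result is a complete system for
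$\BS(m,n)$.
\end{proof}

\subsection{Cosets of the stable letter subgroup}\label{sec:cosets}

Assume in this subsection that $n>|m|$, and put $K=|m|+1$. Note that
\begin{equation}\label{eq:contract}
|m|L<(L-1)n\qquad\text{for every integer }L>K,
\end{equation}
because $(L-1)n\geq(L-1)(|m|+1)=|m|L+L-K$. The rules of $\cS(m,n)$ that move
letters past $b^{-1}$ are now
\begin{equation}\label{eq:down}
b^{-1}a^n\to a^mb^{-1},\qquad b^{-1}a^{-1}\to a^{-m}b^{-1}a^{n-1}.
\end{equation}
We introduce finitely many \emph{prefix rules}, which may be applied only at
the beginning of a word:
\begin{align*}
\text{(P1)}&& a^{mj}b^{-1}&\Rightarrow a^{nj} &&(-K\leq j<K),\\
\text{(P2)}&& a^{nj}b&\Rightarrow a^{mj} &&(-K\leq j<K),\\
\text{(P3)}&& a^{Kn}&\Rightarrow a^{Km}b^{-1},\\
\text{(P4)}&& a^{-Kn-1}&\Rightarrow a^{-(K+1)m}b^{-1}a^{n-1}.
\end{align*}
Each prefix rule $l\Rightarrow r$ satisfies $l=b^\delta r$ in $\BS(m,n)$, where
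$\delta=-1$ for (P1) and $\delta=1$ for the others. By a \emph{move} we mean a
step of $\cS(m,n)$ or an application of a prefix rule. The next proposition
says, in the terminology of \cite{GL}, that $\cS(m,n)$ is compatible with
$\langle b\rangle$.

\begin{proposition}\label{prop:cosets}
There is no infinite sequence of moves. The words that admit no move, among
them the empty word, represent each coset $\langle b\rangle g$ exactly once.
\end{proposition}

\begin{proof}
Call a word \emph{bad} if an infinite sequence of moves starts at it.
Occurrences of stable letters can be followed along such a sequence. They are
deleted only by cancellation, (P1) or (P2). They are created only by (P3) or
(P4), and then to the left of all existing ones. No move creates a letter $b$.

We first record a way of cutting a sequence. Suppose that an infinite sequence
starts at $x\beta y$, where $\beta$ is a stable letter that is never deleted.
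Any move involving $\beta$ or a letter to its right is a step of $\cS(m,n)$. It
changes the current suffix $\beta y'$ into $z'\beta y''$, where $z'$ is a
possibly empty power of $a$, which we say is \emph{emitted} by $\beta$. Since
$h(\beta y'')<h(\beta y')$, there are only finitely many such moves. Let $z$ be
the concatenation of the emitted words, in the order of emission. All the other
moves can be performed starting from $xz$, so
\begin{equation}\label{eq:cut}
xz\text{ is bad.}
\end{equation}

\smallskip\noindent
\emph{Step 1: if there is a bad word, then there is one without stable
letters.} Among the bad words with the fewest letters $b$, choose one with the
fewest stable letters, and fix an infinite sequence starting at it. Suppose
that it has a stable letter, and let $\beta$ be the rightmost one. If $\beta$
is never deleted, then \eqref{eq:cut} gives a bad word with no more letters $b$
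and with fewer stable letters. If $\beta$ is deleted by cancellation, then the
sequence reaches a word with fewer letters $b$. If $\beta$ is deleted by (P1)
or (P2), then at that time it is the only stable letter, and the sequence
reaches a word with none. Each case contradicts our choice.

\smallskip\noindent
\emph{Step 2: no word $u$ in $a^{\pm1}$ is bad.} Let $L(u)$ be the least
integer $L\geq K$ such that the exponent sums of all prefixes of $u$ lie in
$[-Ln,Ln-1]$. Let $\nu(u)$ be the number of occurrences of $a^{-1}$ in $u$ for
which the preceding prefix has exponent sum divisible by $n$. Free cancellation
increases neither number.

Suppose that $u$ is bad, with $(L(u),\nu(u))$ lexicographically least, and put
$L=L(u)$. After performing finitely many cancellations, we may assume that an
infinite sequence from $u$ begins with (P3) or (P4). This forces $L>K$. Let
$\beta$ be the letter $b^{-1}$ created by this first move.

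As long as $\beta$ survives, the current word has the form $x\beta v$, where
$v$ is a word in $a^{\pm1}$. We keep a counter $j$. It starts at $K$ after (P3)
and at $-K-1$ after (P4). It increases by one when the first rule of
\eqref{eq:down} is applied at $\beta$, and decreases by one when the second is.
Put
\[
\hat u=a^{nj}v .
\]
Moves to the left of $\beta$ do not change $\hat u$, and moves inside $v$ are
free cancellations. The other moves have the following effect.
\begin{enumerate}
\item[(i)] When $j$ increases, $a^{nj}a^nv'$ becomes $a^{n(j+1)}v'$. If
$j\geq0$, this is the same word. If $j<0$, a subword $a^{-n}a^n$ is cancelled,
and $\nu$ decreases.
\item[(ii)] When $j$ decreases, $a^{nj}a^{-1}v'$ becomes
$a^{n(j-1)}a^{n-1}v'$. If $j>0$, the displayed letter $a^{-1}$ is cancelled,
and $\nu$ decreases. If $j\leq0$, the word $a^{-(n-1)}a^{n-1}$ is inserted
after that letter. The new prefix sums lie in $[n(j-1),nj-1]$, where $nj-1$ was
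already a prefix sum, and no new letter $a^{-1}$ is counted by $\nu$. So
$L(\hat u)$ and $\nu(\hat u)$ are unchanged.
\end{enumerate}
Just after (P3) we have $\hat u=u$. Just after (P4), the word $\hat u$ is
obtained from $u$ as in (ii) with $j=-K$. Hence, at all times, $\hat u$ has the
same exponent sum as $u$, and $L(\hat u)\leq L$ and $\nu(\hat u)\leq\nu(u)$. In
particular $-L\leq j<L$, as $a^{nj}$ is a prefix of $\hat u$. Moreover, if
$-K\leq j<K$, then the counter has passed from $K$ to $K-1$ or from $-K-1$ to
$-K$, and so $\nu(\hat u)<\nu(u)$.

Suppose that $\beta$ is never deleted. Applying \eqref{eq:cut} just after the
first move gives a bad word $u'$ in $a^{\pm1}$. Each of its prefix sums lies
between $0$ and $mj$ for some value $j$ taken by the counter, and so has
absolute value at most $|m|L$. By \eqref{eq:contract} we get $L(u')\leq L-1$, a
contradiction.

So $\beta$ is deleted. As no letter $b$ is present, this happens by (P1), which
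takes a word $a^{mj'}\beta v$ with $-K\leq j'<K$ to $a^{nj'}v$. Moves preserve
the coset $\langle b\rangle g$ of the element $g$ represented, and distinct
powers of $a$ lie in distinct cosets. Therefore $a^{nj'}v$ has the same
exponent sum as $u$, and hence as $\hat u$, so $j'=j$. Thus $\hat u$ is bad,
with $L(\hat u)\leq L$ and $\nu(\hat u)<\nu(u)$. This contradiction proves the
first assertion.

\smallskip\noindent
\emph{Step 3: coset representatives.} By the first assertion, every coset has a
representative that admits no move. Write a word that is irreducible for
$\cS(m,n)$ as $a^iz$, where $z$ is empty or begins with a stable letter. Call
it \emph{good} if $-Kn\leq i<Kn$ and (P2) does not apply to it. Every word that
admits no move is good.

Let $w=a^iz$ be good, and write $i=nj+r$ with $0\leq r<n$, so that
$-K\leq j<K$. If $r=0$ then $z$ does not begin with $b$. Hence the irreducible
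word for $b^{-1}w$ is $a^{mj}b^{-1}a^rz$. This word is again good, since
$|mj|\leq|m|K<Kn$, and (P1) applies to it. By induction, (P1) applies to the
irreducible word for $b^{-s}w$ for every $s\geq1$. If two distinct words
admitting no move lay in one coset, then one of them would be the irreducible
word for $b^{-s}$ times the other, with $s\geq1$. We have just seen that this
is impossible.
\end{proof}

\subsection{Two consecutive relations}

We can now build the system that changes the parity of a cycle.

\begin{proposition}\label{prop:two}
Let $m,n,p,q$ be non-zero integers with $|m|\neq|n|$. The group
\[
G=\langle a,b,c\mid ba^mb^{-1}=a^n,\ cb^pc^{-1}=b^q\rangle
\]
has a finite complete rewriting system in which the cyclic system on $a$ is a
left subsystem and the cyclic system on $c$ is a right subsystem.
\end{proposition}

\begin{proof}
Replacing $b$ by $b^{-1}$ exchanges $m$ and $n$ and preserves the second
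relation. We may also change the signs of both $m$ and $n$. So we assume that
$n>|m|$ and use Section~\ref{sec:cosets}.

Add to $\{a^{\pm1},b^{\pm1}\}$ a set $T$ of new letters: a letter $c_i$
representing $cb^i$ for each $0\leq i<|p|$, and a letter $\bar c_i$
representing $c^{-1}b^i$ for each $0\leq i<|q|$. We identify $c_0$ with $c$ and
$\bar c_0$ with $c^{-1}$. For $t\in T$ and $\delta=\pm1$, division with
remainder gives $e\in\Z$ and $t'\in T$ with $tb^\delta=b^et'$ in $G$. Take the
following rules:
\begin{enumerate}
\item the rules of $\cS(m,n)$;
\item $tl\to b^et'r$, for every $t\in T$ and every prefix rule
$l\Rightarrow r$, where $l=b^\delta r$ and $tb^\delta=b^et'$ in $G$;
\item $c_0\bar c_i\to b^i$ for $0\leq i<|q|$, and $\bar c_0c_i\to b^i$ for
$0\leq i<|p|$.
\end{enumerate}
They all hold in $G$.

Let $h'(w)$ be the greatest length of a sequence of moves starting at $w$. It
is finite by Proposition~\ref{prop:cosets} and K\"onig's lemma. Write a word as
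$w_0t_1w_1\cdots t_sw_s$, where the $t_j$ are its letters from $T$. A rule of
type (3) lowers $s$. A rule of type (1) or (2) performs a move on some $w_j$
and leaves $s$ and $w_{j+1},\dots,w_s$ unchanged. So the tuple
$(s,h'(w_s),\dots,h'(w_0))$ decreases, and the system terminates.

Let $W$ be the set of words admitting no move. By
Proposition~\ref{prop:cosets}, the elements $b^iw$ with $0\leq i<|p|$ and
$w\in W$ represent each coset $\langle b^p\rangle g$ of $\BS(m,n)$ exactly
once, and likewise for $q$. In an irreducible word, $w_0$ is irreducible for
$\cS(m,n)$ and $w_1,\dots,w_s\in W$. The rules of type (3) exclude
$c^{\epsilon}1c^{-\epsilon}$. Distinct irreducible words therefore give
distinct normal forms for $G$ as an HNN-extension of $\BS(m,n)$, and the system
is complete for $G$.

The only left-hand sides that begin with $a^{\pm1}$ are those of the cyclic
system on $a$. The only ones that end with $c_0$ or $\bar c_0$ are those of
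type (3) with $i=0$, which form the cyclic system on $c$.
\end{proof}

\section{Finite complete rewriting systems for Higman's groups}

\subsection{Even cycles}

Suppose that $k\geq4$ is even. Let $\Gamma$ be the cycle with vertex set
$\Z/k\Z$, and declare the odd vertices to be left and the even vertices to be
right. Put the cyclic system on $x_i$ at the vertex $i$. On the edge
$\{i,i+1\}$ put a system from Lemma~\ref{lem:BS} for $\BS(m_i,n_i)$, with
$a=x_i$ and $b=x_{i+1}$. Use the first system when $i$ is odd and the second
when $i$ is even.

This is a polarised family, and its union presents $H_\sigma$. So
Theorem~\ref{thm:bipartite} proves Theorem~\ref{thm:general} for even $k$. When
$k=4$, every $(m_i,n_i)$ is $(1,2)$ and $(x_1,x_2,x_3,x_4)=(a,b,c,d)$, the
union consists of exactly the rules listed in Theorem~\ref{thm:higman}. This
proves that theorem too.

\subsection{Odd cycles}

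Suppose that $k\geq5$ is odd. After a cyclic renumbering, we may assume that
$|m_1|\neq|n_1|$. Let $\Gamma$ be the cycle with vertices $1,3,4,\dots,k$, in
this order. Its length $k-1$ is even and at least four, so it is bipartite and
has no multiple edges. Choose the classes so that $1$ is left and $3$ is right.

Put the cyclic system on $x_i$ at each vertex $i$. On the edge $\{1,3\}$ put
the system of Proposition~\ref{prop:two}, with $(a,b,c)=(x_1,x_2,x_3)$ and
$(m,n,p,q)=(m_1,n_1,m_2,n_2)$. The letters $x_2^{\pm1}$ and the letters of $T$
other than $x_3^{\pm1}$ belong to this edge alone. On every other edge put
whichever system from Lemma~\ref{lem:BS} matches the classes of its ends. Again
this is a polarised family whose union presents $H_\sigma$, and
Theorem~\ref{thm:bipartite} completes the proof of Theorem~\ref{thm:general}.

\begin{remark}
Multiple edges cannot be allowed in Theorem~\ref{thm:bipartite}. Otherwise the
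construction above would apply with $k=3$ and with every $(m_i,n_i)$ equal to
$(1,2)$. It would give a complete system in which $x_1$ is irreducible, whereas
the group in question is trivial \cite{Hig}.
\end{remark}

\subsection{Applications}

We need the usual systems for a split extension; compare \cite{GS}.

\begin{lemma}\label{lem:semi}
Let $(X_N,\cR_N)$ and $(X_Q,\cR_Q)$ be complete systems for groups $N$ and $Q$,
on disjoint alphabets. Every semidirect product $N\rtimes Q$ has a complete
system on $X_N\cup X_Q$ in which the first is a left subsystem and the second
is a right subsystem. It also has one in which these roles are exchanged.
\end{lemma}

\begin{proof}
For $x\in X_N$ and $y\in X_Q$, add to $\cR_N\cup\cR_Q$ a rule
$yx\to w_{x,y}y$, where $w_{x,y}\in X_N^*$ represents $yxy^{-1}$. Erasing the
letters of $X_N$ shows that any sequence of steps uses $\cR_Q$ only finitely
often. After the last such step, write the word as $u_0y_1u_1\cdots y_su_s$
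with $u_i\in X_N^*$ and $y_i\in X_Q$. Every further step lowers the tuple
$(h(u_s),|u_s|,\dots,h(u_0),|u_0|)$, where heights are taken in $\cR_N$. So the
system terminates. Its irreducible words are the products $uv$ with $u$
irreducible for $\cR_N$ and $v$ irreducible for $\cR_Q$, so it is complete. For
the second system, use rules $xy\to yw'_{x,y}$ with $w'_{x,y}$ representing
$y^{-1}xy$, and argue symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
Put a complete system for $G_i$ at the vertex $i$ of the cycle of length $k$.
On the edge $\{i,i+1\}$ put the system for $G_i\rtimes_{\phi_i}G_{i+1}$ from
Lemma~\ref{lem:semi} that matches the classes of its ends. Now apply
Theorem~\ref{thm:bipartite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $G=\langle g_1,\dots,g_r\rangle$ have a finite complete rewriting system.
Then so does $N=G*\langle t_1\rangle*\langle t_2\rangle$, where $t_1$ and $t_2$
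have infinite order. Consider the $r+2$ automorphisms of $N$ given by
\[
t_1\mapsto t_1g_i\quad(1\leq i\leq r),\qquad t_1\mapsto t_1t_2,\qquad
t_2\mapsto t_2t_1,
\]
each of which fixes the other two free factors. Let the free group $Q$ on
$s_1,\dots,s_{r+2}$ act on $N$ through these automorphisms. Give $Q$ the union
of the cyclic systems on the $s_i$, and give $N\rtimes Q$ the first system of
Lemma~\ref{lem:semi}. The cyclic system on each $s_i$ is a right subsystem of
it.

The cyclic system on $b$ is a right subsystem of the system in
Theorem~\ref{thm:higman}. For $i=1,\dots,r+2$ in turn, use
Lemma~\ref{lem:glue} to attach a new copy of that system, identifying its
letters $b^{\pm1}$ with $s_i^{\pm1}$. The new rules involve no $s_j^{\pm1}$
with $j\neq i$, so the hypothesis of the lemma persists. We obtain a finite
complete system for a group $E$, which is built from $N\rtimes Q$ by
amalgamating copies of $H$ along infinite cyclic subgroups. In particular, $G$
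embeds in $E$.

In a finite quotient of $E$, every copy of $H$ has trivial image, and hence so
does every $s_i$. The relations $t_1=t_1g_i$, $t_1=t_1t_2$ and $t_2=t_2t_1$
then hold in the quotient, which is therefore trivial.
\end{proof}

\section{Concluding remarks and open questions}

Theorem~\ref{thm:bipartite} and Lemma~\ref{lem:BS} apply to any group that has
a generator for each vertex of a finite simple bipartite graph and a
Baumslag--Solitar relation for each edge. Proposition~\ref{prop:two} changes
parity only at a suitable vertex of valence two. It also depends on the
contraction \eqref{eq:contract}, so our method does not cover odd cycles with
$|m_i|=|n_i|$ for all $i$.

\begin{question}
Suppose that a group has a generator for each vertex of a finite simple
triangle-free graph and a Baumslag--Solitar relation for each edge. Does it
have a finite complete rewriting system?
\end{question}

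Theorem~\ref{thm:higman} does not give an efficient solution of the word
problem. Already the normal form of $b^jab^{-j}$ has length $2^j$, whereas the
algorithm of \cite{DLU} runs in polynomial time.

\begin{question}
How fast does the greatest height of a word of length $\ell$ grow with $\ell$
in the system of Theorem~\ref{thm:higman}, and how does it compare with the
Dehn function of $H$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bod}
C.~Bodart.
Rational cross-sections, bounded generation, and orders on groups.
\emph{J. Lond. Math. Soc. (2)}, 109(6):e12920, 2024.

\bibitem{BO}
R.~V. Book and F.~Otto.
\emph{String-rewriting systems}.
Springer, New York, 1993.

\bibitem{BHH}
M.~Brittenham, S.~Hermiller, and D.~Holt.
Algorithms and topology of Cayley graphs for groups.
\emph{J. Algebra}, 415:112--136, 2014.

\bibitem{DLU}
V.~Diekert, J.~Laun, and A.~Ushakov.
Efficient algorithms for highly compressed data: the word problem in Higman's
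group is in P.
\emph{Internat. J. Algebra Comput.}, 22(8), 2012.

\bibitem{GL}
R.~D. Gray and M.~Linton.
Finite complete rewriting systems for graphs of free groups with applications
to free-by-cyclic, one-relator, and three-manifold groups.
arXiv:2607.07496, 2026.

\bibitem{GS}
J.~R.~J. Groves and G.~C. Smith.
Soluble groups with a finite rewriting system.
\emph{Proc. Edinburgh Math. Soc. (2)}, 36(2):283--288, 1993.

\bibitem{HM95}
S.~Hermiller and J.~Meier.
Algorithms and geometry for graph products of groups.
\emph{J. Algebra}, 171(1):230--257, 1995.

\bibitem{HM01}
S.~Hermiller and J.~Meier.
Measuring the tameness of almost convex groups.
\emph{Trans. Amer. Math. Soc.}, 353(3):943--962, 2001.

\bibitem{HS}
S.~Hermiller and M.~Shapiro.
Rewriting systems and geometric three-manifolds.
\emph{Geom. Dedicata}, 76(2):211--228, 1999.

\bibitem{Hig}
G.~Higman.
A finitely generated infinite simple group.
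\emph{J. London Math. Soc.}, 26:61--64, 1951.

\bibitem{HH}
C.~Horbez and J.~Huang.
Measure equivalence rigidity among the Higman groups.
arXiv preprint, 2022.

\bibitem{LC}
P.~Le~Chenadec.
A catalogue of complete group presentations.
\emph{J. Symbolic Comput.}, 2(4):363--381, 1986.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp.
\emph{Combinatorial group theory}.
Springer, Berlin, 1977.

\bibitem{Mar}
A.~Martin.
On the cubical geometry of Higman's group.
\emph{Duke Math. J.}, 166(4):707--738, 2017.

\bibitem{MO}
Y.~M\'etivier and E.~Ochma\'nski.
On lexicographic semi-commutations.
\emph{Inform. Process. Lett.}, 26(2):55--59, 1987.

\bibitem{Mon}
N.~Monod.
Variations on a theme by Higman.
\emph{Expo. Math.}, 35(2):226--235, 2017.

\bibitem{Ott}
F.~Otto.
Finite canonical rewriting systems for congruences generated by concurrency
relations.
\emph{Math. Systems Theory}, 20:253--260, 1987.

\end{thebibliography}

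\end{document}
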